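# Synthesis of CNOT and Clifford Circuits on Cost-Constrained Architectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an absolute constant factor, the worst-case cost of CNOT and Clifford circuits on every connected architecture with arbitrary non-negative gate costs. On $n$ qubits this cost is $\Theta(n^2\tau+W)$. Here $W$ is the total distance to a median vertex, and $\tau$ is the time that a simple cluster growth process needs to gather more than half of the qubits. Matching bounds were previously known only for special families, such as nearly regular graphs and networks of large equal modules. The upper bound is attained by a polynomial-time algorithm, and the lower bound holds for almost all invertible linear maps. The results apply to irregular, noisy and distributed quantum hardware.

## I. Introduction

Invertible linear maps over $\mathbb F_2$ are basic components of reversible logic and of quantum error correction. They are computed by CNOT gates, each of which adds one bit to another. Every Clifford operation is a product of boundedly many such maps and layers of one-qubit gates [1].

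When all pairs of qubits interact at the same cost, the worst case is well understood. Patel, Markov and Hayes [2] showed that $\Theta(n^2/\log n)$ CNOT gates are necessary and sufficient on $n$ qubits.

Physical devices allow gates only on the edges of a graph, and different edges may have different costs. What is the worst-case cost of synthesis on a given graph? This question has remained open even for trees with unit costs. We answer it for all graphs and all non-negative costs. The worst-case cost is
$$\Theta(n^2\tau+W),$$
with absolute implied constants, where $\tau$ and $W$ are the graph parameters defined in Section II. We also give a polynomial-time algorithm that attains this bound. In contrast, finding a shortest circuit for a given map is NP-hard even on the complete graph [3].

The question arises in three settings.

The first is hardware with limited connectivity. Kissinger and Meijer-van de Griend [4] and Nash, Gheorghiu and Mosca [5] adapted Gaussian elimination to graphs, and [5] gives $O(n^2)$ gates on every connected graph. The closest work to ours is that of Wu et al. [6]. They proved an upper bound of $O(n^2/\log(n/k))$ when every $k$ vertices have degree sum at least $n$, and hence $O(n^2/\log\delta)$ for minimum degree $\delta$. They also proved a lower bound of $\Omega(n^2/\log\Delta)$ for maximum degree $\Delta$. These bounds match on nearly regular graphs, but our formula shows that neither is tight in general. A single vertex of degree $\Delta$ lowers the cost of a square grid to $\Theta(n^2/\log\Delta)$. On the other hand, a tree formed by $\log n$ equal paths with a common endpoint still needs $\Theta(n^2)$ gates.

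The second is noise-aware compilation, where the cost of an edge reflects its error rate. This weighting was proposed as further work in [5], and heuristics for it were developed in [7]. We are not aware of earlier matching bounds for general costs.

The third is distributed computation, where gates inside a module are free. For two equal modules, $\Theta(n)$ non-local gates are needed [8]. For $k$ equal modules, Laakkonen [9] obtained $2n(k-1)$ non-local gates on any connected network, and showed that this order is optimal for $k=O(n/\log n)$. Our formula covers every $k$, unequal modules and unequal link costs.

Section II defines the parameters. Sections III and IV construct the building blocks of our circuits. Section V proves the upper and lower bounds and evaluates them on several architectures. Section VI concludes.

## II. Notation and Definitions

Let $G$ be a connected graph on a set $V$ of $n\ge2$ vertices, each carrying one qubit. Each edge $e$ has a cost $c(e)\ge0$.

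A *CNOT circuit* consists of CNOT gates on edges, in either direction. A *Clifford circuit* may use arbitrary two-qubit Clifford gates on edges, as well as one-qubit Clifford gates. A gate on $e$ costs $c(e)$, one-qubit gates are free, and costs add. There are no ancillas or measurements.

We write $\Phi(G)$ for the maximum, over $M\in\mathrm{GL}_n(\mathbb F_2)$, of the least cost of a CNOT circuit for $M$. The quantity $\Phi_{\rm Cl}(G)$ is defined in the same way for Clifford operations, up to global phase, and Clifford circuits.

Let $d$ be the shortest-path distance with respect to $c$, and let $B(v,r)=\{u:d(u,v)\le r\}$. Diameters are measured with $d$, and $\log$ is to base two. The first parameter is
$$W=\min_{o\in V}\sum_{v\in V}d(o,v).$$
A minimizing vertex $o$ is called a *median*. Note that $\operatorname{diam}V\le W\le n\operatorname{diam}V$.

The second parameter comes from a variant of the moat-growing procedure of Goemans and Williamson [10]. In this variant, larger clusters grow faster.

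**Definition 1.** Fix $t>0$, and let $s(v)$ be the largest integer $s\ge0$ with $|B(v,st)|\ge2^s$. During the time interval $0\le\theta\le t$, each vertex has a *radius* $r_\theta(v)$, which evolves as follows.

- Initially, $r_0(v)=t\,s(v)$.
- Vertices $u,v$ *touch* if $d(u,v)\le r_\theta(u)+r_\theta(v)$. The connected components of this relation are the *clusters*.
- The radius of every vertex in a cluster $S$ grows at speed $|S|-1$.

We call $t$ *sufficient* if some cluster has more than $n/2$ vertices at time $t$. The parameter $\tau$ is the infimum of the sufficient values of $t$.

One may think of $t$ as a price per matrix entry. A gate that chooses among $2^s$ partners conveys about $s$ bits, which explains the initial radii. A gate that enters a cluster $S$ conveys about $|S|$ bits, which explains the speeds.

Clusters only merge, so the process passes through at most $n$ partitions. Every positive $t\ge\operatorname{diam}V$ is sufficient. We use two further properties.

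**(P1)** If $u,v$ lie in different clusters at some time, then
$$|B(u,d(u,v))|<2^{\lceil d(u,v)/t\rceil}\quad\text{and}\quad d(u,v)>t.$$
Indeed, $d(u,v)>t\,s(u)$, so the first inequality follows from the maximality of $s(u)$. The ball contains both $u$ and $v$, which gives the second.

**(P2)** A vertex that is alone in its cluster has radius zero, and two distinct vertices of radius zero do not touch. For the first claim, a ball of positive initial radius contains a second vertex, and a lone vertex has speed zero. For the second, $d(u,v)=0$ would force $s(u)\ge1$.

**Example 2.** On the complete graph with unit costs, all radii remain zero if $t<1/\lfloor\log n\rfloor$. Otherwise all vertices touch at time zero. Thus $\tau=1/\lfloor\log n\rfloor$ and $W=n-1$. On a path with unit costs, $\tau=1$ and $W=\lfloor n^2/4\rfloor$. $\square$

Our synthesis procedure has three stages.

1. We construct small *processors*, which add linear combinations of a stream of bits to a fixed set of bits, and give rules for combining them.
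2. We follow the growth process and maintain, in every cluster, processors that use a constant fraction of its vertices.
3. We use one large processor to synthesize an arbitrary operation.

We assume $n\ge8$ until the proof of Theorem 15, where smaller $n$ is treated directly.

## III. Synthesizing Individual Processors

We first pass from gates on edges to gates on arbitrary pairs. The underlying decompositions of transpositions and cycles are those used by Farnoud and Milenkovic [11] for transpositions with non-uniform costs.

**Lemma 3.** A swap or a CNOT on any two vertices $u,v$ has a CNOT circuit of cost at most $6d(u,v)$. Any permutation of the qubits has one of cost at most $12W$.

*Proof.* Take a shortest path from $u$ to $v$. Swap the content of $u$ along the path until it is next to $v$, apply the required operation on the last edge, and undo the swaps. A swap consists of three CNOT gates, so each edge is used at most six times.

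A cycle $(v_1\cdots v_k)$ is a product of the transpositions $(v_i\,v_{i+1})$, $i<k$. Their distances sum to at most $2\sum_i d(o,v_i)$, where $o$ is a median. Summing over the cycles proves the second claim. $\blacksquare$

We regard each bit as a *register* that swaps carry from vertex to vertex. A processor keeps *target* registers $y=(y_1,\dots,y_m)$ and is fed *source* registers $x=(x_1,\dots,x_q)$. All other registers are *spectators*, which may be swapped but take part in no other operation. A vertex that holds a spectator is *free*.

**Definition 4.** A *processor* consists of

- a *footprint* $F\subseteq V$ containing $m\ge1$ *target cells*, with $|F|\le3m$;
- an *entry port* $p\in V$ and an *exit port* $p'\in V$;
- a *batch size* $b\le m$, which is a power of two;
- a *rate* $K\ge0$.

We call $m$ its *capacity*. For every multiple $q$ of $b$ and every binary $m\times q$ matrix $A$, the processor must have a program made of the following instructions:

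- a swap or a CNOT on $u,v\in F$, charged $d(u,v)$;
- a *read* of the next source into a free vertex $u\in F$, charged $d(p,u)$;
- a *write* of the source held at $u\in F$, which leaves $u$ free, charged $d(u,p')$.

The program starts with $y$ in the target cells and the rest of $F$ free. It reads $x_1,\dots,x_q$ in order and writes them, with their original values, in the same order. It ends with $y+Ax$ in the target cells, and its total charge is at most $qK$.

Reads and writes will eventually be realized as swaps with vertices outside $F$. The ports serve only to account for their cost.

The basic processor shares partial sums among its targets, as in [2]. It enumerates these sums by a Gray code, as in [6].

**Lemma 5.** If $r_0(v)>0$, there is a processor with both ports at $v$ and footprint in $B(v,r_0(v))$ such that
$$|F|\le2m\le n/2,\qquad r_0(v)\le2tm,\qquad K\le28tm.$$

*Proof.* Put $R=r_0(v)$, $s=\min\{s(v),\lfloor\log n\rfloor-1\}$ and $m=2^{s-1}$. Then $1\le s\le m$ and $R\le(s+1)t\le2st$. Let $b$ be the largest power of two not exceeding $s$. The ball has at least $2m\ge m+b$ vertices. We choose $m$ of them for the targets and $b$ for the sources.

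The stream is handled in batches. Read $x_1,\dots,x_b$. For each $i\le b$, run through the subsets $J\subseteq\{i+1,\dots,b\}$ in cyclic Gray code order. With one CNOT per step, the register $x_i$ takes every value $x_i+\sum_{j\in J}x_j$ and is finally restored. Every non-zero combination of the batch appears once in this way. When it appears, add it to the targets that require it. Then write the batch.

A batch uses at most $2^b+m\le3m$ CNOT instructions, each charged at most $2R$. Since $b>s/2$, the charge per source is at most
$$2R+6Rm/b\le4st+24tm\le28tm.\qquad\blacksquare$$

Larger processors are obtained by three rules. The last is the blocking technique used for matrix computations in hierarchical memories [12], [13].

**Lemma 6.**

1. *Rerouting.* The ports $p,p'$ of a processor may be replaced by $a,a'$ if the rate is increased by $d(a,p)+d(p',a')$.
2. *Joining.* Suppose that two processors have disjoint footprints, capacities $m_i$, rates $K_i$ and ports $p_i,p_i'$. Then the union of their footprints carries a processor with ports $p_1,p_2'$, capacity $m_1+m_2$ and rate $K_1+K_2+d(p_1',p_2)$.
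3. *Doubling.* Suppose that the footprint and ports of a processor lie in a set $S$ with $|S|\ge6m$ and $\operatorname{diam}S\le D$. Then there is a processor with footprint in $S$, the same ports, capacity $2m$ and rate $2K+8D$.

*Proof.* 1) This is the triangle inequality.

2) Use the larger of the two batch sizes. Run the first program up to its next write, say from $u_1$, and the second up to its next read, say into $u_2$. Replace these two instructions by a swap of $u_1$ and $u_2$, and continue. The swap is charged at most $d(u_1,p_1')+d(p_1',p_2)+d(p_2,u_2)$. The programs do not otherwise interact, because their footprints are disjoint.

3) Let $b'$ be the power of two with $m<b'\le2m$. It is a multiple of $b$ and will be the new batch size. Since $|S\setminus F|\ge3m$, we can choose $m$ new target cells and $b'$ buffer cells in $S\setminus F$. The new footprint has at most $6m$ vertices.

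For each batch, read $b'$ sources into the buffer. Run the old program on them, taking each source from its buffer cell and returning it there. Exchange the two groups of targets, run the old program for the second group, and exchange the groups back. Finally, write the buffer. The total charge is at most
$$2b'D+2b'(K+2D)+2mD\le b'(2K+8D).\qquad\blacksquare$$

## IV. Synthesizing Processors for Individual Clusters

A cluster may result from a long sequence of merges, so we cannot afford to lose a constant factor at each one. We avoid this loss by maintaining a processor for *every pair of ports*, subject to an inequality that adds up under merging.

Fix $t$, write $r=r_\theta$, and put
$$\lambda(p,p')=r(p)+d(p,p')+r(p').$$
A processor with ports $p,p'$ is *efficient* at time $\theta$ if
$$K+r(p)+r(p')+16\,\lambda(p,p')\le232\,(t+\theta)\,m. \tag{1}$$
A set $S$ is *equipped* if, for all $p,p'\in S$, possibly equal, there is an efficient processor with ports $p,p'$ and footprint in $S$. It is *fully equipped* if these processors can be chosen with $m>|S|/6$.

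### A. Initial Clusters

**Lemma 7.** At time zero, every cluster $S$ with $|S|\ge2$ is equipped.

*Proof.* We use Vitali's covering argument. Scan the vertices of $S$ with positive radius in order of non-increasing radius. Select a vertex if it touches no vertex selected earlier. The balls $B(z,r(z))$ of the selected vertices are disjoint and lie in $S$.

Every $w\in S$ has a selected vertex $z(w)$ with
$$d(w,z(w))+r(w)\le3r(z(w)). \tag{2}$$
If $r(w)>0$, then $w$ is selected or touches a selected vertex of at least the same radius, which gives (2). If $r(w)=0$, then by (P2) it touches a vertex $w'$ of positive radius, and we take $z(w)=z(w')$.

By (2), if $w$ and $w'$ touch, then $d(z(w),z(w'))\le3r(z(w))+3r(z(w'))$. Apply the map $z$ to a chain of touching vertices from $p$ to $p'$ and erase loops. This gives distinct selected vertices $z_1=z(p),\dots,z_k=z(p')$ for which
$$\Lambda:=r(p)+d(p,z_1)+\sum_{i<k}d(z_i,z_{i+1})+d(z_k,p')+r(p')\le6\sum_i r(z_i).$$

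Join the processors of Lemma 5 at $z_1,\dots,z_k$, in this order, and reroute to $p,p'$. If $m$ is the total capacity, then $\Lambda\le12tm$. Moreover, $K+r(p)+r(p')\le28tm+\Lambda$ and $\lambda(p,p')\le\Lambda$. The left side of (1) is therefore at most $28tm+17\Lambda\le232tm$. $\blacksquare$

The same estimate shows that each intermediate join in this proof has rate at most $40t$ times its capacity.

### B. Filling a Cluster

**Lemma 8.** Every equipped set $S$ is fully equipped.

*Proof.* Let $D=\max_{p,p'\in S}\lambda(p,p')$, so that $\operatorname{diam}S\le D$.

First suppose that $\lambda(p,p')\ge D/2$. If the efficient processor for this pair has $m\le|S|/6$, double it. The right side of (1) doubles. The left side at most doubles, because $8D\le16\lambda(p,p')$. The new processor is thus efficient, and we repeat until $m>|S|/6$.

Now suppose that $\lambda(p,p')<D/2$. Choose $a,a'$ with $\lambda(a,a')=D$, and let $K$ be the rate of the processor just constructed for this pair. Reroute it to $p,p'$. Each of $r(p)+d(p,a)$ and $d(a',p')+r(p')$ is at most $D$. The new left side of (1) is therefore at most $K+2D+8D$, while the old one was at least $K+16D$. The capacity is unchanged. $\blacksquare$

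### C. Growing and Merging Clusters

**Theorem 9.** At every time $\theta\in[0,t]$, every cluster with at least two vertices is fully equipped.

*Proof.* At time zero, this follows from Lemmas 7 and 8.

Between merges we keep the same processors. In a cluster $S$, the left side of (1) grows at speed $34(|S|-1)<204m$, and the right side grows at speed $232m$. Hence (1) remains true up to and including the time of the next merge.

At that time, we unite the old clusters two at a time, along pairs $u\in S_1$, $v\in S_2$ that have just begun to touch. For such a pair,
$$d(u,v)=r(u)+r(v). \tag{3}$$
Each $S_i$ is either equipped or a single vertex of radius zero. By (P2), they are not both single vertices. By Lemma 8, it suffices to show that $S_1\cup S_2$ is equipped. Pairs of ports within an equipped $S_i$ keep their processors.

Suppose that both sets are equipped, and let $p\in S_1$ and $p'\in S_2$. Join the processors for $(p,u)$ and $(v,p')$. By (3),
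$$K+r(p)+r(p')=\big(K_1+r(p)+r(u)\big)+\big(K_2+r(v)+r(p')\big)$$
and $\lambda(p,p')\le\lambda(p,u)+\lambda(v,p')$. Adding the two instances of (1) shows that the join is efficient. The opposite direction is symmetric.

Suppose instead that $S_2=\{v\}$, so that $r(v)=0$ and $d(u,v)=r(u)$. Moving a port from $u$ to $v$ adds $r(u)$ to the rate and removes the term $r(u)$ from (1). It does not increase $\lambda$. Rerouting the processors for $(p,u)$, $(u,p)$ and $(u,u)$ thus supplies all the missing pairs. $\blacksquare$

**Corollary 10.** Let $t$ be sufficient, and let $S$ be the cluster with more than $n/2$ vertices at time $t$. Then $\operatorname{diam}S\le29tn$. Furthermore, there is a processor with ports in $S$ such that
$$n/12<m\le n/4,\qquad |F|\le n/2,\qquad K\le464tm.$$

*Proof.* Inequality (1) gives $16\,d(p,p')\le464tn$ for all $p,p'\in S$.

Theorem 9 provides a processor in $S$ of capacity greater than $n/12$. It is built from the processors of Lemma 5 by the rules of Lemma 6. Every processor in its construction has ports in $S$ and satisfies $K\le464tm$, by Lemma 5, the remark after Lemma 7, or (1).

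Take the first processor in this construction with $m>n/12$. If it comes from Lemma 5, the remaining bounds are stated there. Otherwise it is a join or a doubling of processors of capacity at most $n/12$. In that case $m\le n/6$ and $|F|\le3m\le n/2$. $\blacksquare$

## V. Synthesizing Arbitrary Operations

### A. The Upper Bound

A *shear* is a map that adds linear combinations of the bits in a set $X$ to the bits in a disjoint set $Y$.

**Lemma 11.** If $t$ is sufficient, every shear has a CNOT circuit of cost $O(n^2t+W)$.

*Proof.* We use the processor of Corollary 10. By splitting each of $X$ and $Y$ into at most $12$ parts, we may assume that $|X|,|Y|\le m$. Let $q$ be the least multiple of $b$ with $q\ge|X|$. Then $q<2m\le n/2$, so we can choose $q$ storage vertices outside $F$.

Permute the registers so that those of $Y$ occupy target cells and those of $X$ occupy storage vertices. The remaining target cells and storage vertices are assigned zero rows and columns of $A$. Run the program, realizing the read and the write of each source as swaps with its storage vertex. A final permutation returns all registers to their places.

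By Lemma 3, the total cost is at most
$$24W+6qK+6\sum_{w\in V}\big(d(w,p)+d(p',w)\big).$$
Here $qK=O(n^2t)$. Since $|S|>n/2$, some vertex of $S$ is within distance $2W/n$ of a median $o$. Hence $d(o,p)\le2W/n+29tn$, and so $\sum_w d(w,p)\le3W+29tn^2$. The same holds for $p'$. $\blacksquare$

**Theorem 12.** If $t$ is sufficient, then $\Phi(G)$ and $\Phi_{\rm Cl}(G)$ are $O(n^2t+W)$.

*Proof.* By Lemmas 3 and 11, the bound on $\Phi$ follows once every $M\in\mathrm{GL}_n(\mathbb F_2)$ is written as a product of boundedly many shears and permutations.

Write $M=PLU$, with $P$ a permutation and $L,U$ unitriangular. Split the coordinates into three consecutive blocks of size at most $n/2$. Each of $L,U$ is a product of two shears and a block diagonal matrix. It remains to treat an invertible map $N$ acting on a set $X$ with $|X|\le n/2$.

Choose $Y$ disjoint from $X$ with $|Y|=|X|$. For any invertible $H$, consider the three shears
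$$y\leftarrow y+Hx,\qquad x\leftarrow x+H^{-1}y,\qquad y\leftarrow y+Hx.$$
Followed by an exchange of $X$ and $Y$, they implement $H\oplus H^{-1}$. This is Whitehead's identity.

Write $N=HRH^{-1}$, where $R$ is the rational canonical form of $N$. Then
$$N\oplus I=(H\oplus H^{-1})(R\oplus I)(H^{-1}\oplus H).$$
An invertible companion matrix is a cyclic shift followed by the addition of one coordinate to some of the others. Hence $R$ is the product of one shear and one permutation.

Finally, by the canonical form of Aaronson and Gottesman [1], every Clifford operation is a product of a bounded number of CNOT circuits and layers of one-qubit Clifford gates. This gives the bound on $\Phi_{\rm Cl}$. $\blacksquare$

### B. A Matching Lower Bound

A Clifford operation acts on Pauli operators modulo phases as a symplectic map of $E=\bigoplus_vE_v$, where $E_v=\mathbb F_2^2$. We write $E_S=\bigoplus_{v\in S}E_v$. The operation corresponding to $M\in\mathrm{GL}_n(\mathbb F_2)$ acts as $M$ on the Pauli-$X$ coordinates and as $M^{-T}$ on the Pauli-$Z$ coordinates.

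The next lemma uses two known devices. Circuits are counted modulo commutation of gates, as in [6], [14], and local gates are moved past non-local ones, as in [9]. The partition that defines locality is chosen from the growth process, separately for each circuit.

**Lemma 13.** Suppose that $t$ is not sufficient. The number of $M\in\mathrm{GL}_n(\mathbb F_2)$ with a Clifford circuit of cost at most $\gamma$ is at most
$$n\,2^{\,n^2/2+n+1+55\gamma/t}.$$
In particular, at most a fraction $2^{-n/4}$ of all $M$ have a circuit of cost at most $n^2t/220$.

*Proof.* Fix a circuit of cost at most $\gamma$, and let $S_\theta(v)$ be the cluster of $v$ at time $\theta$. A gate on $uv$ is *crossing* at time $\theta$ if $S_\theta(u)\ne S_\theta(v)$.

*Choice of a partition.* As long as the gate is crossing, $r_\theta(u)+r_\theta(v)$ stays below $d(u,v)\le c(uv)$ and grows at speed $|S_\theta(u)|+|S_\theta(v)|-2$. Therefore
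$$\int_0^t\sum_{\text{crossing gates }uv}\big(|S_\theta(u)|+|S_\theta(v)|-2\big)\,d\theta\le\gamma.$$
Fix a time $\theta$ at which the sum is at most $\gamma/t$. By (P1), the number $\nu$ of crossing gates is at most $\gamma/t$. It follows that
$$\sum_{\text{crossing gates }uv}\big(|S_\theta(u)|+|S_\theta(v)|\big)\le3\gamma/t. \tag{4}$$
There are at most $n$ possibilities for the partition at time $\theta$. All of its clusters have at most $n/2$ vertices.

*Removal of local gates.* Let $g_1,\dots,g_\nu$ be the crossing gates, in order. Let $L_i$ be the product of the other gates that precede $g_i$, and let $L$ be the product of all the other gates. These maps preserve $E_S$ for each cluster $S$. The circuit equals $LQ$, where
$$Q=h_\nu\cdots h_1,\qquad h_i=L_i^{-1}g_iL_i.$$

Suppose that $g_i$ acts on $uv$. Consider the four vectors obtained by applying $L_i^{-1}$ to the standard basis of $E_u\oplus E_v$. Two lie in $E_{S_\theta(u)}$, and two lie in $E_{S_\theta(v)}$. The map $h_i$ acts on their span by the $4\times4$ matrix of $g_i$, and it is the identity on the symplectic complement of that span. Hence these data determine $h_i$. Moreover, $h_i$ and $h_j$ commute if $g_i$ and $g_j$ meet no common cluster.

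*Encoding of $Q$.* For each cluster $S$, list the crossing gates that meet $S$, in circuit order. The entry for a gate on $uv$ with $u\in S$ consists of

- a leading bit $1$;
- the vertex $u$, in $|S|$ bits;
- the two vectors in $E_S$, in $4|S|$ bits;
- the $4\times4$ matrix, in $16$ bits;
- the position $j$ of $v$ in a fixed ordering of $V$ by distance from $u$.

The integer $j$ is written in the Elias prefix code, which uses $2\lfloor\log j\rfloor+1$ bits. By (P1), this is at most $2d(u,v)/t+1$. Each list ends with a bit $0$.

An entry thus has at most $5|S|+18+2d(u,v)/t$ bits, and each crossing gate has two entries. By (4), the total length is at most
$$n+15\gamma/t+36\gamma/t+4\gamma/t=n+55\gamma/t.$$

Given the partition, this string determines $Q$. Indeed, the $k$th entry of $S$ pointing to $S'$ and the $k$th entry of $S'$ pointing to $S$ describe the same gate. We therefore recover every $h_i$, as well as the order of any two that share a cluster. All orderings consistent with this information differ by exchanges of adjacent commuting factors.

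*Counting.* Fix the partition and $Q$. If $LQ$ and $L'Q$ correspond to matrices $M$ and $M'$, then $M'M^{-1}$ is block diagonal. Hence at most $2^{\sum_S|S|^2}\le2^{n^2/2}$ matrices arise. Multiplying by the numbers of partitions and strings proves the first claim.

For the second, we use $|\mathrm{GL}_n(\mathbb F_2)|>2^{n^2-2}$. The fraction in question is then at most $n2^{\,n+3-n^2/4}$, which is at most $2^{-n/4}$ for $n\ge8$. $\blacksquare$

The term $W$ is handled by the cut-rank method, which Kutin, Moulton and Smithline [15] used on paths.

**Lemma 14.** Let $S\subseteq V$ with $|S|>n/2$. For all but a fraction $2^{-n/4}$ of the matrices $M\in\mathrm{GL}_n(\mathbb F_2)$, every Clifford circuit for $M$ costs at least $\frac16\sum_vd(v,S)$.

*Proof.* Let $Z$ consist of the $\lfloor n/4\rfloor$ vertices farthest from $S$. For a fixed non-zero $x$ supported on $Z$ and a uniformly random $M$, the vector $Mx$ vanishes on $S$ with probability at most $2^{-|S|}$. By a union bound, the submatrix $M[S,Z]$ has independent columns except with probability $2^{-n/4}$. Fix an $M$ for which they are independent.

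For $\rho\ge0$, let $V_\rho=\{v:d(v,S)>\rho\}$. This set has fewer than $n/2$ vertices, and it either contains $Z$ or is contained in $Z$. Hence
$$\operatorname{rank}M[S,V_\rho]\ge\min\{|V_\rho|,\lfloor n/4\rfloor\}\ge|V_\rho|/3.$$

As the gates of a circuit are applied, consider the block of its symplectic matrix that maps $E_{V_\rho}$ to $E_{V\setminus V_\rho}$. This block is zero at the start and contains $M[S,V_\rho]$ at the end. A gate that does not cross the cut preserves its rank. A gate that crosses the cut changes at most two of its rows. At least $|V_\rho|/6$ gates must therefore cross the cut.

A gate on $uv$ crosses the cut for a set of values $\rho$ of measure at most $d(u,v)$. Integrating over $\rho$ proves the lemma. $\blacksquare$

We can now state the main result.

**Theorem 15.** For every connected graph with non-negative edge costs,
$$\Phi(G)=\Theta(n^2\tau+W)\qquad\text{and}\qquad\Phi_{\rm Cl}(G)=\Theta(n^2\tau+W),$$
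with absolute implied constants. For $n\ge8$, all but a fraction $2^{1-n/4}$ of the matrices in $\mathrm{GL}_n(\mathbb F_2)$ require cost $\Omega(n^2\tau+W)$, even with Clifford circuits.

*Proof.* Let $n\ge8$. The upper bounds follow from Theorem 12 by taking the infimum over sufficient $t$.

For the lower bounds, we may assume that $W>0$, since otherwise $\tau=0$ as well. Let $\gamma(M)$ be the least cost of a Clifford circuit for $M$. If $\tau>0$, then $\tau/2$ is not sufficient. By Lemma 13, all but a fraction $2^{-n/4}$ of the matrices satisfy
$$\gamma(M)\ge n^2\tau/440. \tag{5}$$
This inequality is trivial if $\tau=0$.

Choose a sufficient $t\le\tau+W/(58n^2)$, and let $S$ be the cluster of Corollary 10. Measuring distances to any one vertex of $S$ gives
$$W\le\sum_vd(v,S)+29tn^2\le\sum_vd(v,S)+29n^2\tau+W/2.$$
By Lemma 14, all but a further fraction $2^{-n/4}$ of the matrices satisfy $W\le12\gamma(M)+58n^2\tau$. Together with (5), this gives $n^2\tau+W=O(\gamma(M))$. The exceptional fraction is less than one, so both lower bounds follow.

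If $n<8$, then $n^2\tau+W=\Theta(\operatorname{diam}V)$. Gaussian elimination, Lemma 3 and [1] give circuits of cost $O(\operatorname{diam}V)$. Conversely, a circuit for a CNOT between two farthest vertices must contain gates along a path that joins them. $\blacksquare$

The construction is summarized in Algorithm 1. We assume that the costs are rational and that $W>0$, since otherwise Gaussian elimination is free.

> **Algorithm 1:** Synthesize$(G,c,M)$
>
> 1. Run the growth process for $t=2^iW/n^2$, $i=0,1,\dots$, until $t$ is sufficient.
> 2. Follow the merges for this $t$, storing one processor for each pair of ports as in Theorem 9.
> 3. Extract the processor of Corollary 10.
> 4. Factor $M$ as in Theorem 12, and expand the factors by Lemmas 3 and 11.

Either $n^2t=W$, or $t/2$ is not sufficient, in which case $n^2t=O(\Phi(G))$ by Lemma 13. The output therefore has cost $O(n^2\tau+W)$.

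The algorithm runs in polynomial time. Step 1 tries $O(\log n)$ values, and each run has fewer than $n$ merges. Step 2 applies Lemma 6 polynomially many times, storing each processor through pointers to its constituents. By induction over Lemmas 5 and 6, a program uses at most $9m-4$ instructions per source. Thus a shear takes $O(n^2)$ instructions, each of which expands into $O(n)$ gates.

### C. Modular and Unit-Cost Architectures

A *modular* architecture is partitioned into $k\ge2$ modules. Each module is connected by edges of cost zero, and edges between modules cost one. The *module graph* is obtained by contracting the modules and deleting parallel edges. All bounds below hold for $\Phi_{\rm Cl}$ as well.

**Corollary 16.**

1. If all modules have size $\mu$ and the degrees of the module graph lie between $\delta$ and $\Delta$, then $\Phi(G)$ is $\Omega\big(n^2/(\mu+\log\Delta)\big)$ and $O\big(n^2/(\mu+\log\delta)\big)$.
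2. If the module graph is complete and the largest module has size $\mu$, then $\Phi(G)=\Theta\big(n(n-\mu)/(\mu+\log n)\big)$.

*Proof.* 1) Let $t\le1/(4\mu+\log(\Delta+1))$. If $st\ge1$, then
$$\log|B(v,st)|\le\log\mu+st\log(\Delta+1)<s.$$
Hence $r_0(v)<1$, and so $s(v)\le\log\mu$. All radii then stay below $2t\mu\le1/2$, no two modules merge, and $t$ is not sufficient.

Conversely, $t=1/\lfloor\log(\delta+1)\rfloor$ makes all radii at least one, and so does $t=1/(\mu-1)$ when $\mu\ge2$. Both values are therefore sufficient. The module graph has diameter at most $3k/(\delta+1)$, so $W\le3n^2/(\mu(\delta+1))$.

2) Here $W=n-\mu$. If $\mu>n/2$, then $\tau=0$. Otherwise, for $t\le1/(4\mu+4\log n)$ all radii stay at most $1/4$, and no modules merge. On the other hand, $1/\lfloor\log n\rfloor$ is sufficient, and so is $1/(\mu-1)$ when $\mu\ge2$. $\blacksquare$

Part 1 contains the degree bounds of [6] as the case $\mu=1$, and the order $nk$ of [9] as the case $\mu=\Omega(\log n)$. For the rest of this section, all costs equal one.

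**Corollary 17.** Let $h$ be a vertex of degree $\Delta$ and eccentricity $e$. Then
$$\Phi(G)=O\Big(\frac{n^2}{\log(\Delta+1)}+n^2\sum_{j=1}^{e}\frac1{|B(h,j)|}\Big).$$

*Proof.* Let
$$t=\frac1{\lfloor\log(\Delta+1)\rfloor}+\sum_{j=1}^e\frac1{|B(h,j)|-1}.$$
Then $r_0(h)\ge1$. Once the radius of $h$ reaches $j$, its cluster contains $B(h,j)$ and grows at speed at least $|B(h,j)|-1$. The radius therefore reaches $e$ by time $t$, so $t$ is sufficient. Finally, $W\le ne\le n^2\sum_j1/|B(h,j)|$. $\blacksquare$

**Example 18.** Take a square grid and add edges at one vertex $h$ until it has degree $\Delta\ge5$. Then $|B(h,j)|\ge\max\{\Delta,j^2/4\}$ for $1\le j\le e$, so the sum in Corollary 17 is $O(\Delta^{-1/2})$. Together with Corollary 16, this gives $\Phi(G)=\Theta(n^2/\log\Delta)$. The upper bound of [6] for this graph is $O(n^2)$. $\square$

**Corollary 19.** Let $G$ consist of $k\ge3$ paths of length $\ell$ with a common endpoint, so that $n=k\ell+1$. Then
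$$\Phi(G)=\Theta\Big(n^2\min\Big\{1,\ \frac1{\log k}+\frac{\log\ell}{k}\Big\}\Big).$$

*Proof.* The upper bound follows from Corollaries 16 and 17. Corollary 16 also gives $\Phi(G)=\Omega(n^2/\log k)$.

Let $t<1/2$, and call the distance to the common endpoint the *depth*. Since $2^{s(v)}\le1+k\,s(v)$, we have $r_0(v)\le s(v)\le k$. If $v$ has depth at least $k$, its initial ball is a path. Then $2^{s(v)}\le1+2t\,s(v)$, which forces $s(v)=0$.

Let $R(\theta)$ be the maximum of $2k$ and of $\operatorname{depth}(v)+r_\theta(v)$ over the vertices that are not alone in their clusters. Then $R(0)=2k$. A newly absorbed vertex has radius zero and depth at most $R$, so $R$ has no jumps. Every cluster has at most $1+kR$ vertices, so $R$ grows at speed at most $kR$. Hence $R(t)\le2k\exp(kt)$.

A cluster with more than $n/2$ vertices requires $R\ge\ell/3$. Consequently,
$$\tau\ge\min\Big\{\frac12,\ \frac{\ln\ell-\ln(6k)}{k}\Big\}.$$
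Since $\ln(6k)/k=O(1/\log k)$, the two lower bounds together prove the claim. $\blacksquare$

For $k=\Theta(\log n)$, this tree requires $\Theta(n^2)$ gates. The degree bound of [6] gives only $\Omega(n^2/\log\log n)$, and $W$ is only $O(n^2/\log n)$.

## VI. Conclusions

We determined the worst-case cost of CNOT and Clifford synthesis, up to an absolute constant factor, on every connected architecture with non-negative gate costs. One growth process yields both bounds. If it forms a large cluster, its merges describe a cheap circuit. If it does not, one of its partitions gives a short encoding of each cheap circuit.

The synthesis algorithm runs in polynomial time, although we have not optimized its constants. Our lower bound concerns unitary Clifford circuits without ancillas. We leave open the corresponding problem when ancillas, measurements or non-Clifford gates are allowed.
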